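\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Lower Bounds for\\ Sparse Oblivious Subspace Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an oblivious embedding of $d$-dimensional subspaces into $\R^m$ with
distortion $\eps$, failure probability $\delta$ and at most $s$ nonzero entries
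per column. Li and Liu (PODS 2022) proved that $m=\Omega(d^2/(\eps^2\delta))$
when $s=1$, and that $m=\Omega(\eps^{O(\delta)}d^2)$, up to logarithms, when
$s\le 1/(9\eps)$. We obtain both results from one short argument, which gives
$m=\Omega(d^2/(\eps^2s^2\delta))$ for every $s\le 1/(8\eps)$. Its ingredients
are a truncated form of the Welch bound and a symmetry argument for the birthday
paradox. With a different hard instance, the same ingredients give
$m=\Omega(d^2/(\eps^2\delta\log(2s)))$ for $d\ge4\log(16s)$, which matches
Count-Sketch up to the logarithm.
\end{abstract}

\section{Introduction}

Many fast algorithms for regression and low-rank approximation begin by
multiplying a tall input matrix by a random matrix with few rows~\cite{CW17}.
What they need from the random matrix is the following property.

\begin{definition}
A matrix $\Pi\in\R^{m\times n}$ \emph{embeds} a subspace $T\subseteq\R^n$ if
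$(1-\eps)\|x\|_2\le\|\Pi x\|_2\le(1+\eps)\|x\|_2$ for all $x\in T$. A random
matrix $\Pi$ is an \emph{$(n,d,\eps,\delta)$-oblivious subspace embedding} (OSE)
if it embeds each fixed subspace of dimension $d$ with probability at least
$1-\delta$.
\end{definition}

The cost of applying $\Pi$ is governed by its \emph{column sparsity} $s$, the
largest number of nonzero entries in a column. Count-Sketch has $s=1$ and
$m=O(d^2/(\eps^2\delta))$~\cite{CW17,NN13a}. For constant $\delta$, OSNAP
achieves $m=O(d^{1+\gamma}/\eps^2)$ with $s=O_\gamma(1/\eps)$~\cite{NN13a}, and
a recent preprint achieves $m=O(d/\eps^2)$ with
$s=O(\eps^{-1}\log d)$~\cite{Hei26}.

When $s$ is below a small multiple of $1/\eps$, the number of rows has to be
quadratic in $d$. Nelson and Nguyen proved $m=\Omega(d^2)$ for
$s=1$~\cite{NN13b} and $m=\Omega(\eps^2d^2)$ for $s\le c/\eps$~\cite{NN14}. Li
and Liu~\cite{LL22} proved, for $n=\Omega(d^2/(\eps^2\delta))$, that
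\begin{align}
m&=\Omega\big(d^2/(\eps^2\delta)\big)
   &&\text{if } s=1 \text{ and } \eps,\delta<1/8,\label{eqn:LL1}\\
m&=\Omega\big(\eps^{O(\delta)}d^2/\log^4(1/\eps)\big)
   &&\text{if } s\le 1/(9\eps),\ d\ge1/\eps^2
     \text{ and $\eps,\delta$ are small enough}.\label{eqn:LL2}
\end{align}
Their proof of~\eqref{eqn:LL2} runs a greedy algorithm to extract pairs of
columns, compares several distributions on such pairs, and then removes an
assumption on the sizes of the entries by a dyadic decomposition. Their
sequel~\cite{LL22b} reaches
$m=\Omega(d^2/(\eps^2s^{1+O(\delta)}\log^{13}s))$ for $s$ up to about
$1/(2\eps)$, using a ``great collision lemma'' and an incremental exposure of
the columns. The proof of~\eqref{eqn:LL1} was reworked with explicit constants
in~\cite{DDG26}. This paper addresses the following question.

\begin{center}\it
Do these bounds follow from a direct second-moment computation?
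\end{center}

\paragraph{Our contributions.}
Let $\eps,\delta\le1/8$, $s\le1/(8\eps)$ and $n\ge d^2/(\eps^2\delta)$. We prove
the following for every OSE of column sparsity at most $s$, without relying on
any earlier result.
\begin{enumerate}[label=(\roman*)]
\item For all $d\ge1$ we have $m=\Omega(d^2/(\eps^2s^2\delta))$
(Theorem~\ref{thm:main}). At $s=1$ this is~\eqref{eqn:LL1}. For every admitted
$s$ it is $\Omega(d^2/\delta)$, which is stronger than~\eqref{eqn:LL2}.
\item For $d\ge4\log(16s)$ we have $m=\Omega(d^2/(\eps^2\delta\log(2s)))$
(Theorem~\ref{thm:log}). In this range of $s$, the bound improves on
\cite{LL22b} and is within a factor $O(\log(2s))$ of the bound
$\Omega(d^2/\eps^2)$ conjectured there. We do not decide whether the logarithm
is necessary.
\end{enumerate}
The proof of (i) occupies Sections~\ref{sec:prelim} and~\ref{sec:main}. Part
(ii) is a by-product and is not needed for~\eqref{eqn:LL1} or~\eqref{eqn:LL2}.

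\subsection{Our Techniques}

We keep the hard instance of~\cite{LL22} and the first step of their argument.
The instance samples $N=dk$ columns of $\Pi$, and random signs turn any
\emph{collision}, that is, two sampled columns with inner product above
$\tau=2\eps k$ in absolute value, into a failure with probability $1/4$. The
difficulty lies in showing that a collision is likely when $m\ll N^2$. We do
this in two steps.

\paragraph{One pair of columns.}
The Welch bound~\cite{Wel74} says that i.i.d.\ unit vectors $x,y\in\R^m$ satisfy
$\E\inner xy^2\ge1/m$. We show that for $s$-sparse vectors, the inner products
exceeding $1/(2s)$ in absolute value already contribute $\Omega(1/m)$. Two
random columns therefore collide with probability $\Omega(1/m)$, whatever the
sizes of their entries. This replaces the inequality $\E\inner xy\ge0$, which
\cite{NN14,LL22,LL22b} apply to the columns having a large entry in a given row.

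\paragraph{Many pairs of columns.}
Collisions may cluster, so their probabilities cannot be added over the
$\binom N2$ pairs. However, the events ``$\{i,j\}$ is the \emph{only}
collision'' are disjoint. To bound one of them from below, we fix the other
$N-2$ columns and replace by zero every column that collides with one of them.
The two remaining columns are still i.i.d.\ and sparse, so the first step
applies to them. Discarding the neighbors of a sample is a familiar idea, which
appears in the graph container method~\cite{KW82} and in~\cite{LL22b}. Here it
is done once, and no iteration is needed.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $t_+=\max\{t,0\}$, and $t=1\pm\eps$ means
$|t-1|\le\eps$. The number of nonzero entries of $x$ is $\|x\|_0$, and the
$i$-th column of $A$ is $A_{*,i}$. Logarithms are to base $2$, and all implied
constants in our bounds are absolute.

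\begin{definition}[Hard instance]\label{def:hard}
Partition a set $[N]$ of \emph{positions} into nonempty \emph{blocks}
$B_1,\dots,B_d$, and let $w_i=|B_b|^{-1/2}$ for $i\in B_b$. Draw indices
$c_1,\dots,c_N\in[n]$ and signs $\sigma_1,\dots,\sigma_N\in\{-1,1\}$ uniformly,
independently of each other and of $\Pi$. Define $U\in\R^{n\times d}$ and the
sampled columns $a_1,\dots,a_N$ by
\[
U_{*,b}=\sum_{i\in B_b}\sigma_iw_ie_{c_i},\qquad a_i=\Pi_{*,c_i}.
\]
Two positions $i\ne j$ \emph{collide} if $w_iw_j|\inner{a_i}{a_j}|>2\eps$.
\end{definition}

When all blocks have size $k$, the law of $U$ is the distribution $\cD_{1/k}$
of~\cite{LL22}. Unequal blocks are used only in Section~\ref{sec:log}. If the
indices $c_i$ are distinct, then $U$ has orthonormal columns. We say that $\Pi$
\emph{fails} if the indices are distinct and $\Pi$ does not embed the column
space of $U$. An $(n,d,\eps,\delta)$-OSE fails with probability at most
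$\delta$.

Our first lemma is the truncated Welch bound. For $\tau=0$ it is the usual one.

\begin{lemma}\label{lem:welch}
Let $x,y$ be i.i.d.\ random vectors in $\R^m$ taking finitely many values, and
let $\tau\ge0$. Then
\[
\E\big(\inner xy^2-\tau^2\big)_+\ \ge\
\frac1m\big(\E\|x\|_2^2-\tau\E\|x\|_0\big)_+^2 .
\]
\end{lemma}
\begin{proof}
Let $p_l=\E x_l^2$, $q_l=\Pr[x_l\ne0]$ and $R=\{l\in[m]:p_l>\tau q_l\}$. Put
$X=\inner xy$ and $Y=\sum_{l\in R}x_ly_l$. Since $x$ and $y$ are i.i.d.,
\[
\E[XY]=\sum_{l\in R,\ l'\in[m]}(\E x_lx_{l'})^2
\ \ge\sum_{l,l'\in R}(\E x_lx_{l'})^2=\E Y^2\ \ge\ \sum_{l\in R}p_l^2,
\qquad
\Pr[Y\ne0]\le\sum_{l\in R}q_l^2 .
\]
Moreover,
\[
(X^2-\tau^2)_+\ge 2XY-Y^2-\tau^2\mathbf 1_{Y\ne0}
\]
holds pointwise: the right side is zero if $Y=0$, and otherwise we use
$X^2\ge2XY-Y^2$. Taking expectations and applying Cauchy--Schwarz,
\[
\E(X^2-\tau^2)_+\ge\sum_{l\in R}(p_l^2-\tau^2q_l^2)
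\ge\sum_{l\in R}(p_l-\tau q_l)^2
\ge\frac1m\Big(\sum_{l\in R}(p_l-\tau q_l)\Big)^2 .
\]
The last sum is nonnegative and is at least
$\sum_{l\in[m]}(p_l-\tau q_l)=\E\|x\|_2^2-\tau\E\|x\|_0$.
\end{proof}

\begin{corollary}\label{cor:pair}
In Lemma~\ref{lem:welch}, suppose that with probability $\alpha$ we have
$\|x\|_2=1\pm\eps$ and $\|x\|_0\le s$, and that otherwise $x=0$. If
$\eps\le1/8$ and $\tau\le1/(2s)$, then
\[
2\Pr\big[|\inner xy|>\tau\big]\ \ge\ \E\big(\inner xy^2-\tau^2\big)_+
\ \ge\ \frac{\alpha^2}{16m}.
\]
\end{corollary}
\begin{proof}
Use $\inner xy^2\le(1+\eps)^4<2$ on the left and $(1-\eps)^2-\tau s>1/4$ on the
right.
\end{proof}

The second lemma converts collisions into failures. It is a version of
\cite[Lemma~4]{LL22}, which we reprove by averaging over two signs.

\begin{lemma}\label{lem:signs}
In Definition~\ref{def:hard},
$\Pr[\text{some two positions collide}]\le4\Pr[\Pi\text{ fails}]+N^2/(2n)$.
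\end{lemma}
\begin{proof}
An index is repeated with probability at most $N^2/(2n)$. Fix $\Pi$ and distinct
indices for which $i\in B_b$ and $j\in B_{b'}$ collide, and let
$H=(\Pi U)^\top\Pi U-(1+\eps^2)I$. If $\Pi$ does not fail, then all eigenvalues
of $H$ lie in $[-2\eps,2\eps]$, and hence so do all its entries.

Let $\chi=\sigma_i\sigma_j\sgn\inner{a_i}{a_j}$, and fix all signs except
$\sigma_i,\sigma_j$. Up to an additive constant,
$H_{b,b'}$ equals
$\sum_{p\in B_b,\,q\in B_{b'}}\sigma_p\sigma_qw_pw_q\inner{a_p}{a_q}$. So the
average of $\chi H_{b,b'}$ over the four values of $(\sigma_i,\sigma_j)$ is
$w_iw_j|\inner{a_i}{a_j}|$ if $b\ne b'$, and twice that if $b=b'$. This average
exceeds $2\eps$. Hence at least one of the four values gives
$\chi H_{b,b'}>2\eps$, and then $\Pi$ fails.
\end{proof}

\section{Lower Bound for $s\le1/(8\eps)$}\label{sec:main}

This section proves our main theorem, which contains
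both~\eqref{eqn:LL1} and~\eqref{eqn:LL2}.

\begin{theorem}\label{thm:main}
Let $\eps,\delta\in(0,1/8]$, $1\le s\le1/(8\eps)$, $d\ge1$ and
$n\ge d^2/(\eps^2\delta)$. Every $(n,d,\eps,\delta)$-OSE with column sparsity at
most $s$ has $m=\Omega(d^2/(\eps^2s^2\delta))$ rows.
\end{theorem}

\subsection{Isolating a colliding pair}

The next lemma is a birthday paradox for sparse vectors.

\begin{lemma}\label{lem:birthday}
Let $\eps\le1/8$, $0\le\tau\le1/(2s)$ and $N\ge2$. Let $\Pi$ be a random or
fixed matrix with $m$ rows and column sparsity at most $s$, and sample
$a_1,\dots,a_N$ as in Definition~\ref{def:hard}. Suppose that
\[
\Pr\big[\|a_1\|_2\ne1\pm\eps\big]\le\nu
\qquad\text{and}\qquad
\Pr\big[\exists\, i\ne j:\ |\inner{a_i}{a_j}|>\tau\big]\le\rho,
\]
where $\rho>0$ and $\nu+\rho<1$. Then $m\ge(1-\nu-\rho)^2N^2/(128\rho)$.
\end{lemma}
\begin{proof}
In this proof, a collision is a pair with inner product above $\tau$ in absolute
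value. The $\binom N2$ events ``$\{i,j\}$ is the only collision'' are disjoint
and equally likely, so each has probability at most
$\rho/\binom N2\le4\rho/N^2$.

Condition on $\Pi$ and $c_3,\dots,c_N$. Call a column $a$ of $\Pi$ \emph{good}
if $\|a\|_2=1\pm\eps$ and the entire list $(a,a_3,\dots,a_N)$ is free of
collisions. Let $\alpha$ be the fraction of good columns. Let $x=a_1$ if $a_1$
is good and $x=0$ otherwise, and define $y$ from $a_2$ in the same way. Under
the conditioning, $x$ and $y$ are i.i.d., so Corollary~\ref{cor:pair} shows that
$|\inner xy|>\tau$ with probability at least $\alpha^2/(32m)$. In that event
both $a_1$ and $a_2$ are good, so $\{1,2\}$ is the only collision.

Now remove the conditioning. A union bound gives
$\E\alpha=\Pr[a_1\text{ is good}]\ge1-\nu-\rho$, and therefore
\[
\frac{4\rho}{N^2}\ \ge\ \Pr[\{1,2\}\text{ is the only collision}]
\ \ge\ \frac{\E\alpha^2}{32m}\ \ge\ \frac{(1-\nu-\rho)^2}{32m}.\qedhere
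\]
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d$ blocks of size $k=\lfloor1/(4\eps s)\rfloor\ge2$, so that
$d/(8\eps s)\le N\le d/\eps$. Positions $i,j$ collide exactly when
$|\inner{a_i}{a_j}|>\tau$, where $\tau=2\eps k\le1/(2s)$. By
Lemma~\ref{lem:signs}, a collision occurs with probability at most
$\rho=5\delta$. Every standard basis vector lies in a $d$-dimensional subspace,
so $\|a_1\|_2\ne1\pm\eps$ with probability at most $\nu=\delta$. Since
$1-\nu-\rho\ge1/4$, Lemma~\ref{lem:birthday} gives
$m=\Omega(N^2/\delta)=\Omega(d^2/(\eps^2s^2\delta))$.
\end{proof}

\begin{remark}\label{rem:fixed}
Following Yao's principle, \cite{LL22} states its theorems for a fixed matrix
$\Pi$ that fails with probability at most $\delta$ on a particular mixture of
the distributions $\cD_{1/k}$. These forms follow as well. Let $\delta_k$ be the
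failure probability on $\cD_{1/k}$ and let $\eta=(dk)^2/(2n)$. In
Lemma~\ref{lem:birthday} we may take $N=dk$, $\tau=2\eps k$,
$\nu=\delta_1+\eta$ and $\rho=4\delta_k+\eta$.

The distributions in \cite[Theorems 9, 18 and 20]{LL22} give weight at least
$1/2$ to $\cD_1$, and $n\ge d^2/\delta$ there. With $k=1$ we get
$\nu+\rho\le11\delta$. Hence $m=\Omega(d^2/\delta)$ whenever $\delta\le1/22$,
$d\ge2$ and $s\le1/(9\eps)$, which implies all three theorems.

In \cite[Theorem 8]{LL22} we have $s=1$, $k=1/(8\eps)\ge2$,
$\delta_1+\delta_k\le2\delta$ and $\eta\le\delta/128$. Thus
$\nu+\rho\le8.02\delta$, and $m=\Omega(d^2/(\eps^2\delta))$ for $\delta\le1/9$.
Appendix~\ref{app} covers the remaining values $1/9<\delta<1/8$ in this
fixed-matrix form.
\end{remark}

\section{Reducing the Loss from $s^2$ to $\log s$}\label{sec:log}

So far an inner product near $1$ has counted no more than one near $\tau$.
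Larger inner products can be detected with larger blocks, and
\cite{LL22b} exploits this by drawing the block size at random. We instead place
all dyadic block sizes in a single subspace, and use the second inequality of
Corollary~\ref{cor:pair}.

\begin{theorem}\label{thm:log}
In the setting of Theorem~\ref{thm:main}, if $d\ge4\log(16s)$, then
$m=\Omega(d^2/(\eps^2\delta\log(2s)))$.
\end{theorem}
\begin{proof}
Keep $k=\lfloor1/(4\eps s)\rfloor$ and $\tau=2\eps k\in[1/(4s),1/(2s)]$, and set
\[
L=\lceil\log(1/\tau)\rceil,\qquad
r=\Big\lfloor\frac d{4(L+1)}\Big\rfloor,\qquad h=r(L+1).
\]
Since $L+1\le\log(16s)\le d/4$, we have $r\ge d/(8(L+1))$ and $d/8\le h\le d/4$.
Use the following $d$ blocks:
\begin{enumerate}[label=(\alph*)]
\item $h$ blocks of size $k$ and $h$ blocks of size $k2^L$;
\item $r$ blocks of size $k2^\ell$ for each $\ell=0,\dots,L$;
\item $d-3h$ blocks of size $k$, one of which contains position $1$.
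\end{enumerate}
Then $w_1$ is a largest weight. Every block has size at most $2k/\tau=1/\eps$,
so $N\le d/\eps$. By Lemma~\ref{lem:signs}, a collision occurs with probability
at most $5\delta$.

Let $F(t)$ be the number of pairs $2\le i<j\le N$ with $w_iw_jt>2\eps$. We claim
that
\begin{equation}\label{eqn:F}
F(t)\ge\frac{hr}{8\eps^2}\,(t^2-\tau^2)_+\qquad\text{for }0\le t<\sqrt2 .
\end{equation}
Indeed, if $t>\tau$, then $2^u\tau^2<t^2\le2^{u+1}\tau^2$ for an integer
$0\le u\le2L$. Writing $u$ as $0+\ell$ or $L+\ell$, we find $h$ blocks in (a)
and $r$ blocks in (b) whose sizes multiply to $k^22^u$. They supply
$hrk^22^u\ge hrt^2/(8\eps^2)$ pairs of positions, each satisfying
$w_iw_jt=t/(k2^{u/2})>\tau/k=2\eps$.

Given $\Pi$ and $c_2,\dots,c_N$, call a column $a$ \emph{good} if
$\|a\|_2=1\pm\eps$ and the list $(a,a_2,\dots,a_N)$ has no collision in the
sense of Definition~\ref{def:hard}. As before, the fraction $\alpha$ of good
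columns satisfies $\E\alpha\ge1-6\delta\ge1/4$. Sample two fresh uniform columns
$a',a''$ of $\Pi$, and obtain $x,y$ from them by replacing a column with zero if
it is not good.

Fix $2\le i<j\le N$. Substituting $a'$ for $a_i$ and $a''$ for $a_j$ does not
change the law of the list. If $w_iw_j|\inner xy|>2\eps$, then $a'$ and $a''$
are good. Since $w_i,w_j\le w_1$, the pair $\{i,j\}$ is then the only collision
among positions $2,\dots,N$ of the new list. Hence
\[
\Pr\big[w_iw_j|\inner xy|>2\eps\big]\le
\Pr\big[\{i,j\}\text{ is the only collision among positions }2,\dots,N\big].
\]
The events on the right, taken in the original list, are disjoint. We sum over
$i<j$, use~\eqref{eqn:F}, and apply Corollary~\ref{cor:pair} conditionally on
$\Pi,c_2,\dots,c_N$:
\[
5\delta\ \ge\ \E F(|\inner xy|)
\ \ge\ \frac{hr}{8\eps^2}\,\E\big(\inner xy^2-\tau^2\big)_+
\ \ge\ \frac{hr}{8\eps^2}\cdot\frac{\E\alpha^2}{16m}.
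\]
The theorem follows from $\E\alpha^2\ge1/16$ and $hr\ge d^2/(64\log(16s))$.
\end{proof}

\appendix
\section{Fixed Matrices with $s=1$ and $1/9<\delta<1/8$}\label{app}

This appendix completes Remark~\ref{rem:fixed}. It is not used in
Theorems~\ref{thm:main} and~\ref{thm:log}. Here $\Pi$ is fixed, $k=1/(8\eps)$,
$\delta_1+\delta_k<1/4$ and $\eta<0.001$. We must show $m=\Omega(N^2)$, and may
assume $N\ge18$. By Lemma~\ref{lem:birthday}, it suffices to find a sublist of
length $\Omega(N)$ for which $\nu+\rho$ is bounded away from $1$. If
$\delta_1>0.01$, the whole list has $\nu+\rho\le1-3\delta_1+2\eta<0.98$.
Otherwise $\nu\le0.011$, and we find a sublist with $\rho\le0.98$.

Suppose that $d\ge2$. Two disjoint sets of $\lfloor d/2\rfloor$ blocks give
independent instances, each failing with the same probability $\delta'$. Then
$(1-\delta')^2\ge1-\delta_k-\eta$, so $\delta'<0.14$. By Lemma~\ref{lem:signs},
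either sublist has $\rho<0.57$.

Suppose that $d=1$, so that $H$ in Lemma~\ref{lem:signs} is a scalar. Fix
distinct indices with at least nine collisions. Let
$g=\sgn(H)\mathbf 1_{|H|>2\eps}$, and let $f=\E g^2$ be the failure probability
over the signs. For the function $\chi$ of each collision, the proof of
Lemma~\ref{lem:signs} gives $\Pr[\chi g=1]\ge1/4$, that is,
$f+\E[\chi g]\ge1/2$. These functions $\chi$ are orthonormal, so by Bessel's
inequality one of them has $\E[\chi g]\le\sqrt f/3$. Hence $f>0.31$. Now take
nine disjoint sublists of length $\lfloor N/9\rfloor$, and let $\rho'$ be the
probability that a given one contains a collision. Then
$1/4>\delta_k\ge0.31\,(1-9(1-\rho')-\eta)$, which gives $\rho'<0.98$.

\end{document}
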